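\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Twisted cohomology of periodic arrangements]{A sharp vanishing result for the first twisted cohomology of periodic hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

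\begin{abstract}
Optimal bounds are obtained for the first cohomology of the complement of an essential arrangement of translated subtori in an abelian variety of dimension $g$, with values in a rank one local system having non-trivial monodromy around every hypersurface. The largest dimension is $8$, $3$, $1$ for $g=2,3,4$, and the cohomology vanishes for $g\geq 5$. This gives the complete list of orders of Milnor monodromy eigenvalues and the largest number of completely reducible members of a pencil. In particular the orders $5$ and $6$ occur for periodic line arrangements.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large the group $H^1(M(\A),\LL)$ can be when $M(\A)$ is the complement of an essential arrangement $\A$ of translated codimension one subtori in an abelian variety $\C^g/\Lambda$, and $\LL$ is a rank one local system with non-trivial monodromy around each member of $\A$, see Theorem \ref{thm:main}. Such an $\A$ is the same as a locally finite $\Lambda$-periodic arrangement of affine hyperplanes in $\C^g$, and $M(\A)$ is an affine variety. The answer, together with two consequences, is given by the following table, in which every entry is attained.

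\medskip
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & $g=2$ & $g=3$ & $g=4$ & $g\geq5$\\ \hline
largest $\dim H^1(M(\A),\LL)$ & $8$ & $3$ & $1$ & $0$\\
orders of Milnor eigenvalues $\neq1$ & $2,3,4,5,6$ & $2,3,4$ & $3$ & none\\
values $k\geq3$ for which a $k$-net exists & $3,4,5,6$ & $3,4$ & $3$ & none
\end{tabular}
\end{center}
\medskip

\noindent We also find the optimal values for arrangements with real directions, a class containing the usual elliptic arrangements. For these, vanishing results under non-resonance conditions were proved in \cite{LV, DSY}. Our vanishing for $g\geq5$ requires no condition on the intersections of the hypersurfaces.

The questions come from the study of finite line arrangements in $\PP^2$ and of their Milnor fibers. There $H^1(M(\A),\LL)$ vanishes if some line carries no resonant point \cite{Li, CDO}. Bailet, Dimca and Yoshinaga \cite{BDY} allowed one resonant point, under an additional hypothesis later removed by Xie \cite{X}. Papadima and Suciu conjectured that, for a non-concurrent arrangement, the monodromy on the first cohomology of the Milnor fiber has no eigenvalue of prime power order $\geq5$, see \cite[Conjecture 1.9]{PS}. The work closest to ours is that of Xie, Yu and Zheng \cite{XYZ}, who combined the Hodge index theorem with Hirzebruch's inequality to exclude all orders $\geq 6$, and also the order $5$ for real arrangements. A related result of Stipins and Yuzvinsky \cite{St, Yu} says that a net of non-concurrent lines has at most four classes; see \cite{PY} for higher dimensions.

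We do not settle the remaining case of order $5$ for finite arrangements. What we show is that the periodic analogues of the conjecture and of the Stipins--Yuzvinsky bound are false for $g=2$, while they hold for $g\geq3$ and for real directions. A periodic line arrangement is locally indistinguishable from a finite one. Hence any proof of the conjecture has to use a global property of $\PP^2$ which abelian surfaces do not share.

In section 2 we prove an inequality for the twisted first Betti number of a curve complement on any projective surface, see Proposition \ref{prop:surface}. The use of the Hodge index theorem there is taken from \cite{XYZ}; what we add is an average over all cohomology classes, which makes the dimension appear. In section 3 we prove a Hirzebruch type inequality for periodic arrangements in any dimension, see Proposition \ref{prop:hirz}. The idea of deriving such inequalities from tight frames is due to de Borbon and Panov \cite{dBP}, and in our setting the second Welch bound \cite{W} is needed as well. The upper bounds are proved in section 4. In the final section we construct arrangements attaining them. They are built from classical objects: the pencil of a polarization of type $(1,2)$ \cite{Ba}, Hirzebruch's configuration of four elliptic curves \cite{Hi}, the Hesse and Ceva arrangements, and the three-term relation of Weierstrass.

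\section{Curve complements on projective smooth surfaces}

In this section $X$ is a connected smooth projective surface and $D=\sum D_i$ is a reduced curve with $D^2>0$. We assume that the irreducible components $D_i$ are smooth and pairwise transverse; any number of them may pass through one point. Let $P$ be the singular set of $D$ and let $n_p$ be the multiplicity of $p\in P$.

Let $\LL$ be a rank one local system of finite order on $V=X\smallsetminus D$, whose monodromy $t_i$ around $D_i$ satisfies $t_i\neq1$ for all $i$. As in \cite{BDY}, we set $t_p=\prod_{D_i\ni p}t_i$ and
\[
T_{=1}=\{p\in P: n_p\geq3,\ t_p=1\}.
\]
For a Hermitian form $m$ we write $m(\alpha)$ instead of $m(\alpha,\alpha)$.

\begin{lemma}\label{lem:forms}
There are positive semi-definite Hermitian forms $m_p$, $p\in P$, on $H^1(V,\LL)$ with the following properties.
\begin{enumerate}
\item The rank $r_p$ of $m_p$ is at most $n_p-2$, and $r_p=0$ if $p\notin T_{=1}$.
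\item If $\alpha$ restricts to zero on $V\cap B$ for a small ball $B$ around $p$, then $m_p(\alpha)=0$.
\item The form $m=\sum_p n_pm_p$ is positive definite, and for every $\alpha$ one has
\[
D^2\sum_{p\in P}m_p(\alpha)^2\leq m(\alpha)^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma:S\to X$ be the blow-up of $P$, with exceptional curves $E_p$ and strict transforms $\overline D_i$. Then $\sigma^*D=\sum\overline D_i+\sum n_pE_p$ has simple normal crossing support. Let $\widetilde V\to V$ be the connected cyclic cover defined by $\LL$, with group $G$. We have $H^1(V,\LL)=H^1(\widetilde V,\C)_\chi$ for a faithful character $\chi$ of $G$. The normalization $Y'$ of $S$ in $\widetilde V$ has only cyclic quotient singularities. Let $Y\to Y'$ be its minimal resolution, which is $G$-equivariant and has rational exceptional curves, and let $\pi:Y\to S$ be the projection.

We first show that $H^1(V,\LL)=H^1(Y,\C)_\chi$. Let $j:V\to S$ be the inclusion. Since $t_i\neq1$, the sheaf $R^1j_*\LL$ has zero stalks along every $\overline D_i$. It is locally constant on the connected curve $E_p^\circ=E_p\smallsetminus\bigcup\overline D_i$. A global section vanishes near the punctures of $E_p^\circ$, and hence everywhere. By the Leray spectral sequence, $H^1(Y',\C)_\chi=H^1(S,j_*\LL)$ therefore surjects onto $H^1(\widetilde V,\C)_\chi$. This map factors through $H^1(Y,\C)_\chi$, which injects into $H^1(\widetilde V,\C)_\chi$ because $Y$ is smooth. The claim follows.

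Write $\alpha\in H^1(Y,\C)_\chi$ as $\varphi+\overline\psi$, with holomorphic $1$-forms $\varphi$ and $\psi$, and set
\[
\eta=\sqrt{-1}\,(\varphi\wedge\overline\varphi+\psi\wedge\overline\psi),\qquad m_p(\alpha)=\eta\cdot\pi^*E_p .
\]
For an irreducible curve $\Gamma\subset Y$ we have $\eta\cdot\Gamma\geq0$, with equality if and only if $\alpha$ pulls back to zero on the normalization of $\Gamma$. Equality holds if $\Gamma$ is rational. It also holds if $\Gamma$ is fixed pointwise by a non-trivial element of $G$, since $\chi$ is faithful. Hence $\eta\cdot\pi^*\overline D_i=0$ for all $i$, and $m_p=0$ if $t_p\neq1$. If $t_p=1$, then $\LL$ extends over $E_p^\circ$, and $m_p$ vanishes on the kernel of the restriction map to $H^1(E_p^\circ,\LL)$. The latter space has dimension $n_p-2$. This proves (1).

For (2), let $Y_B$ be the preimage of $B$ in $Y$. It is smooth, so $H^1(Y_B,\C)$ injects into $H^1(Y_B\cap\widetilde V,\C)$. Thus $\alpha$ vanishes on $Y_B$, and so on every component of $\pi^*E_p$.

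Now let $\alpha\neq0$. The form $\eta$ is semi-positive and non-zero, so its class is non-zero and $\eta^2\geq0$. By the Hodge index theorem, $\eta$ is not orthogonal to any real $(1,1)$-class of positive square. In particular $m(\alpha)=\eta\cdot\pi^*\sigma^*D>0$, and $q=\sum m_p(\alpha)^2>0$. The real divisor
\[
\Delta=q\,\sigma^*D-m(\alpha)\sum_p m_p(\alpha)E_p
\]
satisfies $\eta\cdot\pi^*\Delta=0$. Hence $\Delta^2=q^2D^2-q\,m(\alpha)^2\leq0$, which is (3).
\end{proof}

\begin{proposition}\label{prop:surface}
If $h=\dim H^1(V,\LL)>0$, then
\begin{equation}\label{eq:design}
\frac{h}{h+1}\,D^2\leq\sum_{p\in T_{=1}}n_p^2\,\frac{r_p}{r_p+1}.
\end{equation}
In particular
\begin{equation}\label{eq:xyz}
D^2\leq\sum_{p\in T_{=1}}n_p^2 .
\end{equation}
\end{proposition}

\begin{proof}
Use $m$ as a scalar product and let $M_p$ be the Hermitian operator representing $m_p$. Set $\tau_p=\tr M_p$. Since $\sum n_pM_p$ is the identity, $\sum n_p\tau_p=h$.

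If $\alpha$ is a standard complex Gaussian vector and $M$ is Hermitian, then the mean of $m(M\alpha,\alpha)^2$ is $(\tr M)^2+\tr M^2$, as one sees by diagonalizing $M$. Moreover $\tr M_p^2\geq\tau_p^2/r_p$ when $r_p>0$. Taking means in Lemma \ref{lem:forms} (3) gives
\[
D^2\sum_{r_p>0}\tau_p^2\,\frac{r_p+1}{r_p}\leq h(h+1).
\]
By the Cauchy--Schwarz inequality,
\[
h^2=\Big(\sum_p n_p\tau_p\Big)^2\leq\frac{h(h+1)}{D^2}\sum_p n_p^2\,\frac{r_p}{r_p+1}.
\]
This is \eqref{eq:design}, and \eqref{eq:xyz} follows because $r_p\leq h$.
\end{proof}

\begin{remark}
For the local systems coming from the Milnor fiber of a line arrangement in $\PP^2$, the inequality \eqref{eq:xyz} is the square sum criterion of \cite{XYZ}.
\end{remark}

\section{Periodic arrangements and local systems}

Let $A=\C^g/\Lambda$ be a compact complex torus of dimension $g\geq2$.

\begin{definition}
A \emph{periodic arrangement} is a finite set $\A=\{H_1,\dots,H_n\}$ of translates of $(g-1)$-dimensional complex subtori of $A$. Let $\ell_i$ be a linear form on $\C^g$ whose kernel is the tangent space of $H_i$. We call $\A$ \emph{essential} if the $\ell_i$ span the dual of $\C^g$, and \emph{real} if the $\ell_i$ can be chosen to have real coefficients in suitable coordinates.
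\end{definition}

All periodic arrangements below are essential. We set $C=\sum H_i$ and $M(\A)=A\smallsetminus C$. A \emph{flat} is a connected component $Z$ of an intersection of members of $\A$, and its multiplicity $n_Z$ is the number of members containing it. For a rank one local system $\LL$ on $M(\A)$ we denote by $t_i$ the monodromy around $H_i$, and we set $t_Z=\prod_{H_i\supset Z}t_i$.

Each $H_i$ is a fiber of a homomorphism from $A$ onto an elliptic curve. Its class is therefore represented by $w_i\beta_i$, where $w_i>0$ and $\beta_i=\sqrt{-1}\,d\ell_i\wedge d\overline\ell_i$. The form $\kappa=\sum w_i\beta_i$ is positive definite, so $C$ is ample and $M(\A)$ is affine.

Choose coordinates in which $\kappa=\sqrt{-1}\sum dz_k\wedge d\overline z_k$, and rescale the $\ell_i$ to have norm $1$. Let $Q_i$ be the orthogonal projector of the dual of $\C^g$ onto $\C\ell_i$, and set $s_{ij}=\tr Q_iQ_j=|\langle\ell_i,\ell_j\rangle|^2$. The definition of $\kappa$ then says that $\sum w_iQ_i=I$. Taking the trace of this identity and of its square, we get
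\begin{equation}\label{eq:frame}
\sum_i w_i=g,\qquad\sum_{i,j}w_iw_js_{ij}=g .
\end{equation}

Let $X\subset A$ be the intersection of $g-2$ general members of the very ample system $|3C|$, so that $X=A$ for $g=2$. It is a connected smooth surface, transverse to all flats. It meets every flat of codimension $2$ and no flat of higher codimension. Set $D_i=H_i\cap X$ and $D=\sum D_i$. The pair $(X,D)$ is as in section 2, and we use the notation introduced there. Each $p\in P$ lies on a unique flat $Z$ of codimension $2$, and $n_p=n_Z$, $t_p=t_Z$.

Since $g(g-1)\,\beta_i\wedge\beta_j\wedge\kappa^{g-2}=(1-s_{ij})\,\kappa^g$, there is a constant $c>0$ such that
\begin{equation}\label{eq:inter}
D_i\cdot D_j=c\,w_iw_j(1-s_{ij})\quad\text{for all }i,j.
\end{equation}
In particular $D_i^2=0$, and by \eqref{eq:frame}
\begin{equation}\label{eq:count}
D^2=c\,g(g-1)=\sum_{p\in P}n_p(n_p-1).
\end{equation}

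\begin{proposition}\label{prop:hirz}
The inequality
\begin{equation}\label{eq:hirz}
\sum_{p\in P}n_p(n_p-2)\leq\frac2e\,D^2
\end{equation}
holds with $e=g+1$, and with $e=g+2$ if $\A$ is real. If it is an equality for $e=g+1$, then the following holds.
\begin{enumerate}
\item For every $p\in P$ one has $\sum_{H_i\ni p}Q_i=\frac{n_p}{2}\,\Pi_p$, where $\Pi_p$ is the orthogonal projector onto the plane spanned by the $\ell_i$ with $H_i\ni p$.
\item For every orthogonal projector $B$ of rank $r$ one has
\[
\sum_j w_j(\tr Q_jB)^2=\frac{r(r+1)}{g+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $p\in P$, the operator $\sum_{H_i\ni p}Q_i$ has rank $2$ and trace $n_p$. The trace of its square is thus at least $n_p^2/2$, with equality exactly when (1) holds at $p$. In other words, the sum of the $s_{ij}$ over the ordered pairs of distinct hypersurfaces through $p$ is at least $n_p(n_p-2)/2$. Summing over $p$ and using \eqref{eq:inter}, we get
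\begin{equation}\label{eq:local}
\frac12\sum_{p\in P}n_p(n_p-2)\leq\sum_{i,j}s_{ij}\,D_i\cdot D_j=c\sum_{i,j}w_iw_j(s_{ij}-s_{ij}^2).
\end{equation}

Let $\mathcal H$ be the real span of the $Q_i$, with the scalar product $\tr BB'$, and let $\rho=\dim\mathcal H$. This is also the dimension of the real span of the $\beta_i$. Hence $g\leq\rho\leq g^2$, and $\rho\leq g(g+1)/2$ if $\A$ is real. The operator
\[
\Phi(B)=\sum_i w_i\,(\tr Q_iB)\,Q_i
\]
on $\mathcal H$ is symmetric, has trace $g$, and fixes $I\in\mathcal H$. Its other $\rho-1$ eigenvalues add up to $g-1$. This gives the Welch bound
\[
\sum_{i,j}w_iw_js_{ij}^2=\tr\Phi^2\geq1+\frac{(g-1)^2}{\rho-1}.
\]
Together with \eqref{eq:frame}, it yields
\[
\sum_{i,j}w_iw_j(s_{ij}-s_{ij}^2)\leq(g-1)\Big(1-\frac{g-1}{\rho-1}\Big)\leq\frac{g(g-1)}{e}.
\]
Now \eqref{eq:hirz} follows from \eqref{eq:local} and \eqref{eq:count}.

If equality holds for $e=g+1$, then (1) holds, $\rho=g^2$, and the other eigenvalues of $\Phi$ all equal $1/(g+1)$. Hence $\Phi(B)=(B+(\tr B)I)/(g+1)$ for every Hermitian $B$, and (2) follows by computing $\tr\Phi(B)B$.
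\end{proof}

\begin{remark}
For $g=2$ and $e=3$, the inequality \eqref{eq:hirz} reads $\sum n_p(n_p-4)\leq0$. This case can also be deduced from Langer's orbifold Miyaoka--Yau inequality \cite{La}.
\end{remark}

We will use twice the following standard fact. A dominant morphism $\phi:U\to U'$ of connected smooth varieties maps $\pi_1(U)$ onto a subgroup of finite index in $\pi_1(U')$, and a group homomorphism with image of finite index induces an injection on $H^1$ with coefficients in any complex representation.

\section{A vanishing result}

\begin{theorem}\label{thm:main}
Let $\A$ be an essential periodic arrangement in dimension $g\geq2$, and let $\LL$ be a rank one local system on $M(\A)$ with $t_i\neq1$ for all $i$. For $g\leq 4$ define $h_0$ and $\mu_0$ by the following table.

\smallskip
\begin{center}
\begin{tabular}{c|ccc|ccc}
 & \multicolumn{3}{c|}{$\A$ arbitrary} & \multicolumn{3}{c}{$\A$ real}\\
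$g$ & $2$ & $3$ & $4$ & $2$ & $3$ & $4$\\ \hline
$h_0$ & $8$ & $3$ & $1$ & $3$ & $1$ & $1$\\
$\mu_0$ & $6$ & $4$ & $3$ & $4$ & $3$ & $3$
\end{tabular}
\end{center}
\smallskip

\begin{enumerate}
\item If $g\geq5$, then $H^1(M(\A),\LL)=0$.
\item If $g\leq4$, then $\dim H^1(M(\A),\LL)\leq h_0$.
\item If $g\leq4$, then $H^1(M(\A),\LL)=0$ unless there is a flat $Z$ of codimension $2$ with $3\leq n_Z\leq\mu_0$ and $t_Z=1$.
\end{enumerate}
No entry of the table can be lowered.
\end{theorem}

\begin{proof}
The last claim is proved in section 5. Assume that $H^1(M(\A),\LL)\neq0$.

We may suppose that $\LL$ has finite order. Indeed, the local systems whose $H^1$ has dimension at least that of $H^1(M(\A),\LL)$ form a finite union of torsion translates of subtori of the character group, see \cite{BW}. Torsion points are Zariski dense in this set. So we can replace $\LL$ by a torsion point which still satisfies all the inequalities $t_i\neq1$ and $t_Z\neq1$ satisfied by $\LL$.

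Let $V=M(\A)\cap X$. The map $\pi_1(V)\to\pi_1(M(\A))$ is onto by the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II]{GM}. Hence $H^1(M(\A),\LL)$ injects into $H^1(V,\LL)$. Let $h\geq1$ be the dimension of the latter space. Since $r_p\leq n_p-2$, Propositions \ref{prop:surface} and \ref{prop:hirz} give
\begin{equation}\label{eq:chain}
\frac{h}{h+1}D^2\leq\sum_{p\in P}\frac{n_p^2\,r_p}{r_p+1}\leq\sum_{p\in P}\frac{n_p^2(n_p-2)}{n_p-1}\leq\frac32\sum_{p\in P}n_p(n_p-2)\leq\frac3e\,D^2 .
\end{equation}
Thus $h(e-3)\leq3$. This proves (1) and (2) for real arrangements, and for arbitrary ones unless $g=2$ or $g=5$. These two cases are treated below.

To prove (3), let $\mu$ be the least multiplicity of a point of $T_{=1}$; this set is non-empty by \eqref{eq:xyz}. By \eqref{eq:xyz} and \eqref{eq:hirz},
\[
D^2\leq\frac{\mu}{\mu-2}\sum_{p\in P}n_p(n_p-2)\leq\frac{\mu}{\mu-2}\cdot\frac2e\,D^2 .
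\]
Hence $\mu\leq2e/(e-2)$, that is, $\mu\leq6,4,3,3$ for $e=3,4,5,6$.

\medskip

\noindent{\bf Case $g=2$.} For $k\geq2$ one has
\[
\frac49(k-1)+\frac23(k-2)-\frac{k(k-2)}{k-1}=\frac{(k-4)^2}{9(k-1)}\geq0 .
\]
Take $k=n_p$, multiply by $n_p$ and sum over $P$. By \eqref{eq:chain}, \eqref{eq:count} and \eqref{eq:hirz} we obtain
\[
\frac{h}{h+1}\leq\frac49+\frac23\cdot\frac23=\frac89,
\]
and so $h\leq8$.

\medskip

\noindent{\bf Case $g=5$.} Here $e=6$, so $h=1$ and all the inequalities in \eqref{eq:chain} are equalities. Hence every $p\in P$ is either a double point or a triple point with $r_p=1$, at least one triple point exists, and the two conclusions of Proposition \ref{prop:hirz} hold. By the first one, $s_{ij}=0$ if $D_i$ and $D_j$ meet at a double point, and $s_{ij}=1/4$ if they meet at a triple point. By \eqref{eq:inter} these curves meet unless $s_{ij}=1$. So $s_{ij}\in\{0,\frac14,1\}$ for all $i,j$.

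Set $v_j=w_j/5$, so that $\sum v_j=1$. For an orthogonal projector $B$ of rank $r$ we have
\begin{equation}\label{eq:moments}
\sum_j v_j\tr Q_jB=\frac r5,\qquad\sum_j v_j(\tr Q_jB)^2=\frac{r(r+1)}{30}.
\end{equation}
For $B=Q_i$ this gives $\sum_j v_js_{ij}(s_{ij}-\frac14)=\frac1{60}$. Therefore the $v_j$ of the hypersurfaces parallel to $H_i$, including $H_i$ itself, add up to $\frac1{45}$.

Fix a triple point $p$, lying on the flat $Z\subset H_1\cap H_2\cap H_3$, and set
\[
u_j=\tr Q_j\Pi_p=\tfrac23(s_{1j}+s_{2j}+s_{3j}).
\]
If $H_j$ is parallel to one of $H_1,H_2,H_3$, then $u_j=1$. Otherwise $u_j\in\{0,\frac13,\frac12\}$, since a vector orthogonal to two of $\ell_1,\ell_2,\ell_3$ is orthogonal to the third. By \eqref{eq:moments} with $B=\Pi_p$,
\[
\sum_j v_j\big(u_j-\tfrac13\big)\big(u_j-\tfrac12\big)=\tfrac15-\tfrac13+\tfrac16=\tfrac1{30}.
\]
The terms with $u_j=1$ contribute only $\frac13\cdot\frac3{45}=\frac1{45}$. Hence $u_k=0$ for some $k$.

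The form $\ell_k$ is not constant along $Z$, so $H_k$ meets $Z$. Let $z$ be a general point of $Z\cap H_k$. If $z\in H_j$, then $\ell_j$ lies in the span of $\ell_1,\ell_2,\ell_k$, and so $u_j+s_{jk}=1$. As $u_j\neq\frac34$, either $u_j=1$ or $s_{jk}=1$. Thus only $H_1,H_2,H_3$ and $H_k$ pass through $z$. Near $z$, the complement is homotopy equivalent to the product of the complement of three lines in $\C^2$ with a circle around $H_k$. Since $t_k\neq1$, its cohomology with values in $\LL$ vanishes by the K\"unneth formula.

Let $\alpha$ be a generator of $H^1(M(\A),\LL)=H^1(V,\LL)$, and let $Z^\circ\subset Z$ be the complement of the smaller flats. We have just seen that $\alpha$ vanishes near $z$, hence near some points of $Z^\circ$. The set $Z^\circ$ is connected and the arrangement is locally a product along it. So $\alpha$ vanishes near every point of $Z^\circ$, in particular near $p$. By Lemma \ref{lem:forms} (2) we get $r_p=0$, a contradiction.
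\end{proof}

Suppose that $\OO(C)=L^{\otimes d}$. Then the equation of $C$ is a homogeneous function $f$ of degree $d$ on the affine cone over $(A,L)$. Its Milnor fiber $F=\{f=1\}$ is a cyclic cover of $M(\A)$ of degree $d$. As for finite arrangements, the monodromy eigenspace $H^1(F,\C)_\lambda$ equals $H^1(M(\A),\LL)$ for a local system with all $t_i$ equal to $\lambda$, up to the convention exchanging $\lambda$ and $\lambda^{-1}$.

\begin{corollary}\label{cor:order}
If $t_i=\lambda\neq1$ for all $i$ and $H^1(M(\A),\LL)\neq0$, then $g\leq4$ and $\lambda^k=1$ for some $k$ with $3\leq k\leq\mu_0$. In particular this holds for every eigenvalue $\lambda\neq1$ of the monodromy on $H^1(F,\C)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}, noting that $t_Z=\lambda^{n_Z}$.
\end{proof}

\begin{corollary}\label{cor:pencil}
Suppose that the support of $C$ is the union of the supports of $k\geq3$ members of a linear pencil without fixed components. Then $g\leq4$ and $k\leq\mu_0$.
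\end{corollary}

\begin{proof}
The pencil defines a dominant morphism from $M(\A)$ to $\PP^1$ minus $k$ points. On this curve, choose a rank one local system none of whose $k$ local monodromies is a root of unity. Its $H^1$ has dimension $k-2>0$. So its pull-back $\LL$ has $H^1(M(\A),\LL)\neq0$, and $t_i\neq1$ for all $i$. A flat $Z$ lying on only one of the $k$ members has $t_Z\neq1$. A flat lying on two of them lies on all of them, so $n_Z\geq k$. Now apply Theorem \ref{thm:main}.
\end{proof}

When the $k$ members in Corollary \ref{cor:pencil} are reduced, we call them a \emph{$k$-net} on $\A$.

\section{The extremal arrangements}

In this section we show that all the bounds in section 4 are attained. The cohomology classes come from pencils, by the following result. We denote by $[k]$ the multiplication by $k$ on $A$.

\begin{lemma}\label{lem:pencil}
Suppose that a linear pencil without fixed components has $k\geq3$ distinct members $F_j+kG_j$, where $F_j$ and $G_j$ are effective, $F_1+\dots+F_k=C$, and no $G_j$ has a component in $C$. Let $R\in\Pic(A)$ be the class of a member minus $\sum G_j$.
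\begin{enumerate}
\item For every $\lambda\neq1$ with $\lambda^k=1$ there is a local system $\LL_\lambda$ on $M(\A)$ with all $t_i=\lambda$ and $\dim H^1(M(\A),\LL_\lambda)\geq k-2$.
\item Suppose that there are $s$ such pencils, with the same $k$ and pairwise distinct classes $R$. Then the complement of $[k]^{-1}\A$ carries a local system with all $t_i=\exp(2\pi\sqrt{-1}/k)$ whose $H^1$ has dimension at least $s(k-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a rational function defining the pencil, taking finite values $b_1,\dots,b_k$ on the given members. It induces a homomorphism with image of finite index
\[
\pi_1\Big(M(\A)\smallsetminus\bigcup G_j\Big)\longrightarrow\Gamma=\langle x_1,\dots,x_k\mid x_1^k=\dots=x_k^k=x_1\cdots x_k=1\rangle,
\]
where $x_j$ is a loop around $b_j$. It kills the meridians of the $G_j$, so it factors through $\pi_1(M(\A))$. The meridians of $F_j$ go to conjugates of $x_j$. For the character $x_j\mapsto\lambda$ of $\Gamma$, the relations $x_j^k=1$ impose no condition on $1$-cocycles, and so $H^1$ has dimension $k-2$. Let $\LL_\lambda$ be the pull-back of this character. This proves (1).

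For $\lambda=\exp(2\pi\sqrt{-1}/k)$, the character $\LL_\lambda$ is the monodromy of $u^{1/k}$, where $u=\prod(\phi-b_j)$. The divisor of $u$ is $C$ minus $k$ times a divisor of class $R$. If two pencils give the same character, then $(u/u')^{1/k}$ is a rational function, whence $R=R'$. So in (2) we get $s$ distinct local systems $\LL^{(1)},\dots,\LL^{(s)}$. They have the same $t_i$, so they differ by characters $\varepsilon$ of $\pi_1(A)$, with $\varepsilon^k=1$. The claim follows from
\[
H^1\big([k]^{-1}M(\A),[k]^*\LL^{(1)}\big)=\bigoplus_{\varepsilon^k=1}H^1\big(M(\A),\LL^{(1)}\otimes\varepsilon\big).\qedhere
\]
\end{proof}

For a $k$-net one has $\OO(C)=R^{\otimes k}$, and the cover defined by $u^{1/k}$ is the corresponding Milnor fiber. Moreover any $k'\geq3$ of its members form a $k'$-net. Hence a single $\mu_0$-net shows that Theorem \ref{thm:main} (3) and Corollary \ref{cor:pencil} are sharp, and that every order allowed by Corollary \ref{cor:order} occurs.

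For an elliptic curve $E$ and $c\in E^g$ we write $\Theta_c=\sum_j\{x_j=c_j\}$, and we identify $E^g$ with $\Pic^0(E^g)$ by $c\mapsto\Theta_c-\Theta_0$. For a non-zero homomorphism $\ell=\sum a_jx_j:E^g\to E$ and $b\in E$, the class of $\ell^*(b)-\ell^*(0)$ is then $(\overline a_1b,\dots,\overline a_gb)$. From now on $i^2=-1$, and $\omega$ is a primitive cube root of unity.

\begin{proposition}\label{prop:six}
There is a $6$-net on an abelian surface. Four of its members form a real $4$-net.
\end{proposition}

\begin{proof}
Let $E=\C/\Z[i]$ and $A=\C^2/\Lambda$, where
\[
\Lambda=\{(x,y)\in\Z[i]^2:\ x+y\equiv0 \bmod (1+i)\}.
\]
The three linear maps
\[
U_0=(x,y),\qquad U_1=\frac{(x+y,\ x-y)}{1+i},\qquad U_2=\frac{(x+iy,\ x-iy)}{1+i}
\]
are unitary and send $\Lambda$ into $\Z[i]^2$. They define isogenies $\alpha_j:A\to E^2$ of degree $2$, and the reduced divisors $\alpha_j^*\Theta_c$ all have the same cohomology class. The ample line bundle $L=\OO(\alpha_0^*\Theta_0)$ has $h^0(L)=L^2/2=2$, so $|L|$ is a pencil.

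The dual isogeny $\alpha_j^*:\Pic^0(E^2)\to\Pic^0(A)$ has degree $2$. Hence for each $j$ there are exactly two points $c$ with $\alpha_j^*\Theta_c\in|L|$. We get six distinct members. Those belonging to different $j$ have no direction in common, so $|L|$ has no fixed component. The four members with $j=0,1$ have real directions.
\end{proof}

\begin{remark}
This arrangement consists of twelve elliptic curves, with four points of multiplicity $6$ and twelve double points. Removing one member leaves ten curves, with four points of multiplicity $5$ and ten double points. Each primitive fifth root of unity is an eigenvalue of multiplicity at least $3$ on $H^1$ of their Milnor fiber.
\end{remark}

\begin{proposition}\label{prop:eight}
There are a periodic arrangement in dimension $2$ and a local system, with monodromy $i$ around every curve, whose $H^1$ has dimension $8$.
\end{proposition}

\begin{proof}
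Let $E=\C/\Z[\omega]$ and $A=E^2$. The forms
\[
\ell_1=x,\qquad\ell_2=y,\qquad\ell_3=x-y,\qquad\ell_4=x+\omega y
\]
define Hirzebruch's four curves \cite{Hi}. Any two of them give an automorphism of $A$. Together with $\ell_5=x+\omega^2y$, they cut out the five lines through the origin of the plane $A[2]=\mathbb F_4^2$. Let $\A$ consist of the sixteen curves $\{\ell_j=b\}$, with $j\leq4$ and $b\in E[2]$.

For $a\in A[2]$ set $F_a=\sum_{j\leq4}\{\ell_j=\ell_j(a)\}$. Then $F_a\cdot F_{a'}=12$. For $a=(x,y)$, the class of $F_a-F_0$ is
\[
\big(3x+(\omega-1)y,\ (\overline\omega-1)x+3y\big)=\big(\ell_5(a),\ \omega\,\ell_5(a)\big).
\]
So $F_a$ and $F_{a'}$ are linearly equivalent if and only if $\ell_5(a)=\ell_5(a')$.

Fix $b\in E[2]$ and let $N=\{a\in A[2]:\ell_5(a)=b\}$. For $j\leq4$, the form $\ell_j$ maps $N$ bijectively onto $E[2]$. Hence the four divisors $F_a$, $a\in N$, add up to $C$. If $p\in A[2]\smallsetminus N$ and $a\in N$, then $\ell_j(p-a)=0$ for exactly one $j\leq4$. So each of these twelve points $p$ is a smooth point of all four divisors.

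Blow up the twelve points. The four strict transforms become pairwise disjoint. Each is connected, since all components of $F_a$ pass through $a$. The pencil spanned by two of them is a morphism to $\PP^1$, which must be constant on each of the other two. Each of those is therefore contained in a member, and equals it by linear equivalence. Thus the $F_a$, $a\in N$, form a $4$-net.

The four choices of $b$ give four $4$-nets on $\A$ with distinct classes $R$. Lemma \ref{lem:pencil} (2) gives a local system on the complement of $[4]^{-1}\A$ with $\dim H^1\geq8$, and equality holds by Theorem \ref{thm:main} (2).
\end{proof}

\begin{proposition}\label{prop:hesse}
There is a $4$-net on an abelian threefold.
\end{proposition}

\begin{proof}
Let $E=\C/\Z[\omega]$ and $A=\C^3/\Lambda$, where
\[
\Lambda=\{(x,y,z)\in\Z[\omega]^3:\ x+y+z\equiv0 \bmod \sqrt{-3}\}.
\]
Let $U_0$ be the identity and
\[
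U_j=\frac{1}{\sqrt{-3}}\,\big(x+\omega^ry+\omega^{j-r}z\big)_{r=0,1,2}\qquad(j=1,2,3).
\]
The twelve coordinates of these four maps are the forms defining the Hesse arrangement. The $U_j$ are unitary and send $\Lambda$ into $\Z[\omega]^3$, so they define isogenies $\alpha_j:A\to E^3$ of degree $3$. The reduced divisors $F_j=\alpha_j^*\Theta_0$ have the same cohomology class, and no two of them share a component.

Each $F_j$ is invariant under multiplication by $-\omega$. So the class of $F_j-F_0$ in $\Pic^0(A)$ is killed by pull-back under $1+\omega$. As $1+\omega$ is a unit, this class is zero. Hence the $F_j$ are the divisors of four sections of $L=\OO(F_0)$, and $h^0(L)=3$.

Lift the involution $-1$ to $L$. The four sections are eigenvectors. They have the same eigenvalue, because they all vanish to order $3$ at the origin. It remains to see that the involution is not a scalar on $H^0(L)$, for then the four sections span a pencil.

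The kernels of $\alpha_0$ and $\alpha_1$ have order $3$, and they are different because $U_1$ does not preserve $\Z[\omega]^3$. Take $a\in\ker\alpha_1$ with $c=\alpha_0(a)\neq0$. Translation by $a$ preserves $F_1$, hence it preserves $|L|$. So $\alpha_0^*\Theta_c\in|L|$. This divisor is not invariant under $-1$, since $c$ has order $3$.
\end{proof}

The next two examples are pulled back from the pencil on $(\PP^1)^4$ given by
\begin{equation}\label{eq:plucker}
(X_1-X_2)(X_3-X_4)-(X_1-X_3)(X_2-X_4)+(X_1-X_4)(X_2-X_3)=0 .
\end{equation}

\begin{example}\label{ex:ceva}
Let $E=\C/\Z[\omega]$, and let $q:E\to\PP^1$ be the quotient by multiplication by $\omega$. Let $\A$ be the periodic Ceva arrangement in $E^3$, which consists of the nine hypersurfaces $x_j=\omega^rx_k$ with $j<k$. Let $b\in E$ be one of the three fixed points of $\omega$. Substitute $X_j=q(x_j)$ for $j\leq3$ and $X_4=q(b)$ in \eqref{eq:plucker}. We get a pencil with the three members
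\[
\sum_{r=0}^2\{x_j=\omega^rx_k\}+3\,\{x_l=b\},\qquad\{j,k,l\}=\{1,2,3\}.
\]
Here $R$ is the class of $2\Theta_{(b,b,b)}$. The fixed points form a group of order $3$, so the three choices of $b$ give distinct classes. By Lemma \ref{lem:pencil} (2), the value $h_0=3$ is attained for $g=3$.
\end{example}

\begin{example}\label{ex:D4}
Let $E$ be any elliptic curve. Substituting $X_j=\wp(x_j)$ in \eqref{eq:plucker} gives the three-term relation of Weierstrass, that is, a real $3$-net on $E^4$ with members
\[
\{x_1=\pm x_j\}+\{x_k=\pm x_l\},\qquad\{j,k,l\}=\{2,3,4\}.
\]
Fixing $x_4=b$ with $2b\neq0$ gives a real $3$-net on $E^3$. So the values $h_0=1$ and $\mu_0=3$ are attained by real arrangements for $g=3$ and $g=4$.
\end{example}

\begin{example}\label{ex:A2}
Let $E$ be any elliptic curve, embedded as a plane cubic by $|3\cdot0|$, and let $\tau\in E$ have order $3$. On $A=\{x\in E^3:x_1+x_2+x_3=0\}$ consider the real arrangement of the nine curves $x_j=r\tau$. Sending $x$ to the line through $x_1,x_2,x_3$ defines a finite map from $A$ to the dual plane, ramified only along the curves $x_j=x_k$. The divisor $F_r=\sum_j\{x_j=r\tau\}$ is the pull-back of the line dual to the point $r\tau$. Since $0,\tau,2\tau$ are collinear, $F_0,F_1,F_2$ form a $3$-net.

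Translation by $(0,\tau,-\tau)$ preserves the arrangement. In the coordinates $x_1,x_2$, it changes the class of $F_0$ by $(\tau,2\tau)\in\Pic^0(A)$, which has order $3$. So there are three $3$-nets with distinct classes $R$. By Lemma \ref{lem:pencil} (2), the value $h_0=3$ is attained by a real arrangement for $g=2$.
\end{example}

Propositions \ref{prop:six}, \ref{prop:eight}, \ref{prop:hesse} and Examples \ref{ex:ceva}, \ref{ex:D4}, \ref{ex:A2} account for all the entries of the table in Theorem \ref{thm:main}, whose proof is now complete.

\begin{thebibliography}{99}

\bibitem{BDY} P. Bailet, A. Dimca, M. Yoshinaga, A vanishing result for the first twisted cohomology of affine varieties and applications to line arrangements, arXiv:1705.06022.

\bibitem{Ba} W. Barth, Abelian surfaces with $(1,2)$-polarization, in: Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 41--84.

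\bibitem{dBP} M. de Borbon, D. Panov, The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections, arXiv:2601.15430.

\bibitem{BW} N. Budur, B. Wang, Cohomology jump loci of quasi-projective varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 227--236.

\bibitem{CDO} D. Cohen, A. Dimca, P. Orlik, Nonresonance conditions for arrangements, Ann. Inst. Fourier 53 (2003), 1883--1896.

\bibitem{DSY} G. Denham, A. Suciu, S. Yuzvinsky, Combinatorial covers and vanishing of cohomology, Selecta Math. 22 (2016), 561--594.

\bibitem{GM} M. Goresky, R. MacPherson, Stratified Morse Theory, Springer, 1988.

\bibitem{Hi} F. Hirzebruch, Chern numbers of algebraic surfaces: an example, Math. Ann. 266 (1984), 351--356.

\bibitem{La} A. Langer, Logarithmic orbifold Euler numbers of surfaces with applications, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem{LV} A. Levin, A. Varchenko, Cohomology of the complement to an elliptic arrangement, in: Configuration Spaces, Ed. Norm., Pisa, 2012, 373--388.

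\bibitem{Li} A. Libgober, Eigenvalues for the monodromy of the Milnor fibers of arrangements, in: Trends in Singularities, Birkh\"auser, 2002, 141--150.

\bibitem{PS} S. Papadima, A. Suciu, The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy, Proc. London Math. Soc. 114 (2017), 961--1004.

\bibitem{PY} J. V. Pereira, S. Yuzvinsky, Completely reducible hypersurfaces in a pencil, Adv. Math. 219 (2008), 672--688.

\bibitem{St} J. Stipins, On finite $k$-nets in the complex projective plane, Ph.D. thesis, University of Michigan, 2007.

\bibitem{W} L. R. Welch, Lower bounds on the maximum cross correlation of signals, IEEE Trans. Inform. Theory 20 (1974), 397--399.

\bibitem{X} B. Xie, Combinatorial nonresonance theorems for hyperplane arrangement complements, arXiv:2605.01408.

\bibitem{XYZ} B. Xie, C. Yu, Z. Zheng, Monodromy eigenvalues of Milnor fibers for line arrangements, arXiv:2609.06416.

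\bibitem{Yu} S. Yuzvinsky, A new bound on the number of special fibers in a pencil of curves, Proc. Amer. Math. Soc. 137 (2009), 1641--1648.

\end{thebibliography}

\end{document}
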